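\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\renewcommand{\Pr}{\mathbf P}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hel}{\mathfrak h}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Jc}{\mathcal J}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Law}{Law}

\begin{document}

\title{Entropy noise sensitivity on Liouville groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for every finitely supported Liouville random walk on a group, resampling a fraction $\rho$ of the increments renews asymptotically at least a fraction $\sqrt\rho$ of the entropy of the endpoint. Benjamini and Brieussel conjectured that all of the entropy is renewed. We give two criteria for this, and prove it for all symmetric aperiodic walks on virtually nilpotent groups, abelian-by-cyclic groups and abelian wreath products over $\Z^2$.
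\end{abstract}

\section{Introduction}

Let $\Gamma$ be an infinite group and $\mu$ a probability measure on it whose support $S$ is finite and generates $\Gamma$ as a semigroup. Let $w_n:=x_1\cdots x_n$, where the $x_k$ are independent with law $\mu$. We write $\mu_n$ for the law of $w_n$ and $H_n$ for its Shannon entropy. The walk is {\bf Liouville} if all bounded $\mu$-harmonic functions are constant. This is equivalent to $H_n=o(n)$ \cite{Der,KV}.

Fix $\rho\in(0,1]$. Independently of everything else, mark each index $k$ with probability $\rho$. Put $\omega_k:=\ast$ if $k$ is marked and $\omega_k:=x_k$ otherwise, so that $\omega:=(\omega_1,\dots,\omega_n)$ lists the retained increments. Replacing the marked increments by fresh samples gives a second endpoint $w_n^\rho$. Following Benjamini and Brieussel \cite{BB}, the walk is {\bf entropy noise sensitive} if
\[
\lim_{n\to\infty}\frac{H(w_n^\rho\mid w_n)}{H_n}=1\quad\text{for all $\rho\in(0,1]$}.
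\]

The same paper introduces noise sensitivity in total variation, which asks that $w_n$ and $w_n^\rho$ become independent; see also \cite[Section 3.3.4]{Kalai}. Tanaka proved it for affine Weyl groups \cite{Tanaka}. Brieussel and Tanaka extended this to aperiodic walks on virtually abelian groups without a homomorphism onto $\Z$ \cite{BT}. Such a homomorphism always rules out noise sensitivity in total variation \cite[Theorem 1.1]{BB}. It should be no obstacle to the entropy version: Benjamini and Brieussel conjecture that \emph{a walk is entropy noise sensitive if and only if it is Liouville} \cite[Conjecture 1.7]{BB}. They prove the ``only if'' part. They prove the ``if'' part for abelian groups and for the switch-walk-switch measure on $(\Z/2)\wr\Z$ \cite[Theorems 1.2 and 1.3]{BB}.

Our first result is a weak form of the conjecture which holds on every group.

\begin{theorem}\label{Thm:sqrt}
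For every $\e>0$ there is a constant $C$, depending only on $\e$ and $\min_{s\in S}\mu(s)$, such that for all $n\ge1$ and $\rho\in(0,1]$,
\[
H(w_n^\rho\mid w_n)\ \ge\ H(w_n\mid\omega)\ \ge\ \rho^{\frac12+\e}\exp\Big(-\frac{CH_n}{\rho n}\Big)H_n .
\]
In particular, every Liouville walk satisfies
\[
\liminf_{n\to\infty}\frac{H(w_n^\rho\mid w_n)}{H_n}\ \ge\ \liminf_{n\to\infty}\frac{H(w_n\mid \omega)}{H_n}\ \ge\ \sqrt\rho\quad\text{for all $\rho\in(0,1]$}.
\]
\end{theorem}

The last inequality characterizes the Liouville property. Indeed, $H(w_n\mid\omega)\le\rho nH_1$, so for a non-Liouville walk the ratio $H(w_n\mid\omega)/H_n$ is $O(\rho)$.

The second result gives the full conclusion. We call $\mu$ {\bf aperiodic} if $\id\in S^L$ for all large $L$. Let $\psi$ be the projection of $\Gamma$ onto its abelianization modulo torsion, and put
\begin{gather*}
T_n:=\lceil n/H_n\rceil,\qquad
\tau_n:=\max_{s,s'\in S}\|s\mu_n-s'\mu_n\|_1,\\
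\e_n:=\E\big\|\Law\big(w_n\mid\psi(x_1),\dots,\psi(x_{T_n})\big)-\mu_n\big\|_1 .
\end{gather*}

\begin{theorem}\label{Thm:criteria}
A Liouville walk is entropy noise sensitive if one of the following holds:
\begin{enumerate}
\item[(a)] $\mu$ is aperiodic and $\e_n\to0$;
\item[(b)] $\tau_n=o\big(\sqrt{H_n/n}\big)$.
\end{enumerate}
\end{theorem}

Condition (a) says that the endpoint forgets the abelianized first $n/H_n$ steps. It is automatic if $\psi$ is trivial; our concern is with groups that map onto $\Z$. Each condition asks for an arbitrarily small gain over an estimate valid for all Liouville walks. The mutual information $I(w_T;w_n)=H_n-H_{n-T}$ always tends to $0$ when $T=o(T_n)$. Likewise $\tau_n=O(\sqrt{H_n/n})$ always holds \cite{EK,BDKY}; see \cite{Gournay} for a recent study of $\tau_n$.

\begin{theorem}\label{Thm:examples}
Let $\mu$ be symmetric and aperiodic, and suppose that $\Gamma$ is
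\begin{enumerate}
\item virtually nilpotent, or
\item abelian-by-cyclic, i.e., $\Gamma=M\rtimes\Z$ with $M$ abelian, or
\item a wreath product $A\wr\Z^2$ with $A$ abelian.
\end{enumerate}
Then the $\mu$-random walk is entropy noise sensitive.
\end{theorem}

Class (2) contains the lamplighter groups $(\Z/q)\wr\Z$, the group $\Z\wr\Z$, the solvable Baumslag--Solitar groups and the lattices $\Z^2\rtimes\Z$ in $\mathrm{Sol}$. For $A\neq0$ and $d\ge3$, the walks on $A\wr\Z^d$ are not Liouville \cite{KV}. Thus, for symmetric aperiodic walks, the conjecture holds on all groups $A\wr\Z^d$ with $A$ abelian.

We do not settle the conjecture in full. By Theorem \ref{Thm:criteria}, an aperiodic counterexample must map onto $\Z$, must remember its abelianized first $n/H_n$ steps along a subsequence, and must attain the bound $\tau_n=O(\sqrt{H_n/n})$ along a subsequence. We do not know whether one exists.

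\subsection*{Outline of the proofs}
Write $w_n=g_-xg_+$, where $x$ is one increment. The information on $x$ contained in $g_-x$, or in $xg_+$, is an increment of entropy. It plays the role of a Fisher information, as in \cite{EK,BDKY,Ozawa}. Noise sensitivity depends on the smaller amount of information on $x$ that survives in $g_-xg_+$.

The main tool is a weak fourth moment bound for the likelihood ratios of $x$ given $g_-xg_+$ (Lemma \ref{Lem:key}). A second difference along a cyclic subgroup splits into one difference on each side of $x$, and the second differences of a nonnegative sequence control its first differences. The latter idea is that of the inequalities of Glaeser \cite{Glaeser} and Lions--Villani \cite{LV}.

The bound shows that only likelihood ratios close to $1$ matter. This lets us carry over to an arbitrary group the projection proof of Stam's inequality \cite{Stam,Blachman}, and Theorem \ref{Thm:sqrt} follows by integrating in $\rho$. It also turns estimates in total variation into estimates on mutual information, which gives Theorem \ref{Thm:criteria}. In the examples of exponential growth, the first $n/H_n$ steps are erased by later returns of the walk.

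\subsection*{Organization}
Section \ref{Sec:pre} collects facts on entropy. Section \ref{Sec:Stam} contains the fourth moment bound and the Stam inequality. The three theorems are proved in Section \ref{Sec:app}. Appendix \ref{Sec:appendix} contains two estimates for walks on $\Z$ and $\Z^2$.

\subsection*{Notations}
Convolution is written as juxtaposition, and a group element is identified with its point mass. All measures are finitely supported, and $\mu_\ast:=\min_{s\in S}\mu(s)$. Positive constants $C,c$ may change from line to line. They may depend on $\mu$ but never on $n$.

\section{Preliminaries}\label{Sec:pre}

\subsection{Distances and informations}
For probability measures $\xi,\eta$, let $D(\xi\|\eta)$ be the relative entropy and $\hel(\xi,\eta):=\|\sqrt\xi-\sqrt\eta\|_2$ the Hellinger distance. Both $D$ and $\hel^2$ are jointly convex, are invariant under translations, and do not increase under maps. Moreover $\hel^2$ is subadditive on product measures. We use the standard inequalities
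\begin{gather}
\hel^2\le\|\xi-\eta\|_1\le2\hel,\qquad \hel^2\le\sum\frac{(\xi-\eta)^2}{\xi+\eta}\le2\hel^2,\qquad \hel^2\le D,\label{Eq:basic}\\
D(\xi\|\eta)\le4K\,\hel^2(\xi,\eta)\quad\text{if $\xi\le K\eta$}.\label{Eq:reverse}
\end{gather}

Let $g_-,x,g_+$ be independent with laws $\alpha,\mu,\beta$. Define
\begin{align*}
\Rc(\alpha)&:=I(x;g_-x)=H(\alpha\mu)-H(\alpha)=\sum_s\mu(s)D(\alpha s\|\alpha\mu),\\
\Lc(\beta)&:=I(x;xg_+)=H(\mu\beta)-H(\beta)=\sum_s\mu(s)D(s\beta\|\mu\beta),\\
\Jc(\alpha,\beta)&:=I(x;g_-xg_+)=H(\alpha\mu\beta)-\sum_s\mu(s)H(\alpha s\beta).
\end{align*}
The functions $\Rc$ and $\Lc$ are convex. By data processing, $\Jc(\alpha,\beta)\le\Rc(\alpha)$, and $\Rc(\nu\alpha)\le\Rc(\alpha)$ for every probability measure $\nu$. By \eqref{Eq:basic} and the triangle inequality, for $s,s'\in S$,
\begin{equation}\label{Eq:oneside}
\hel^2(\alpha s,\alpha s')\le4\Rc(\alpha)/\mu_\ast,\qquad \hel^2(s\beta,s'\beta)\le4\Lc(\beta)/\mu_\ast .
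\end{equation}

\subsection{Conditioning on the retained increments}
Put $\nu_k:=\mu$ if $\omega_k=\ast$ and $\nu_k:=\omega_k$ otherwise, and let $\alpha_k:=\nu_1\cdots\nu_k$. Given $\omega$, the elements $w_n$ and $w_n^\rho$ are independent with common law $\alpha_n$. Hence
\[
\Phi_n(\rho):=H(w_n\mid\omega)=\E H(\alpha_n)\le H(w_n^\rho\mid w_n)\le H_n .
\]
In particular, entropy noise sensitivity follows if $I(w_n;\omega)=o(H_n)$ for each $\rho$.

\begin{lemma}\label{Lem:delta}
The numbers $\delta_k:=(\Phi_{k+1}-\Phi_k)/\rho$ equal both $\E\Rc(\alpha_k)$ and $\E\Lc(\alpha_k)$. They are nonincreasing in $k$, and
\begin{equation}\label{Eq:delta}
\sum_{k=0}^{n-1}\delta_k=\frac{\Phi_n}{\rho},\qquad \delta_k\le\frac{H_{k+1}}{\rho(k+1)},\qquad\sum_{k=0}^{n-1}\delta_k\delta_{n-1-k}\le\frac{\Phi_n^2}{\rho^2n}.
\end{equation}
If $\mu$ is aperiodic, then for each $g\in\Gamma$ both $\E\hel^2(\alpha_kg,\alpha_k)$ and $\E\hel^2(g\alpha_k,\alpha_k)$ are at most $C_{g,\rho}\,\delta_k$.
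\end{lemma}

\begin{proof}
Multiplication by a point mass preserves entropy, and $\nu_2\cdots\nu_{k+1}$ has the law of $\alpha_k$. Conditioning on the last or on the first factor of $\alpha_{k+1}$ gives the two expressions for $\delta_k$. Monotonicity follows from $\Rc(\nu\alpha)\le\Rc(\alpha)$. The first two relations in \eqref{Eq:delta} are then immediate, and the third is Chebyshev's sum inequality.

If $\mu$ is aperiodic, choose $L$ with $g,\id\in S^L$. Applying \eqref{Eq:oneside} to $\mu_L$ gives
\[
\hel^2(\alpha_kg,\alpha_k)\le C_g\big(H(\alpha_k\mu_L)-H(\alpha_k)\big)=C_g\sum_{j<L}\Rc(\alpha_k\mu_j).
\]
The indices $k+1,\dots,k+j$ are all marked with probability $\rho^j$, independently of $\alpha_k$. Therefore $\rho^j\,\E\Rc(\alpha_k\mu_j)\le\delta_{k+j}\le\delta_k$. The other side is symmetric.
\end{proof}

Taking $\rho=1$ shows that $H_{k+1}-H_k$ is nonincreasing. By convexity, $\Lc(\mu_k)\le\delta_k$ for every $\rho$.

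\section{A Stam inequality on groups}\label{Sec:Stam}

In this section $\alpha$ and $\beta$ are arbitrary probability measures, and constants depend only on $\mu_\ast$. Write $\Rc=\Rc(\alpha)$, $\Lc=\Lc(\beta)$, $P^s:=\alpha s\beta$ and $P:=\alpha\mu\beta$. On the support of $P$ define
\[
z(w):=\frac{\max_{s\in S}P^s(w)-\min_{s\in S}P^s(w)}{P(w)} .
\]
Since $\mu_\ast\max_sP^s\le P\le\max_sP^s$, we have $0\le z\le1/\mu_\ast$.

\subsection{A fourth moment bound}

\begin{lemma}\label{Lem:key}
For all $\lambda>0$,
\[
P(z>\lambda)\le\frac{C\Rc\Lc}{\lambda^4}\quad\text{and}\quad\sum_{w:\,z(w)>\lambda}P(w)z(w)^2\le\frac{C\Rc\Lc}{\lambda^2}.
\]
\end{lemma}

\begin{proof}
Fix $s,s'\in S$. Let $t:=s's^{-1}$ and $p_j:=\alpha t^js\beta$ for $j\ge0$, so that $p_0=P^s$ and $p_1=P^{s'}$. For $j\ge1$ the second difference factors:
\[
e_j:=p_{j+1}-2p_j+p_{j-1}=(\alpha t-\alpha)\,t^{j-1}\,(s'\beta-s\beta).
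\]
Define, with pointwise operations and $0/0=0$,
\[
u:=\frac{(\alpha t-\alpha)^2}{\alpha t+\alpha},\qquad v:=\frac{(s'\beta-s\beta)^2}{s'\beta+s\beta},
\]
and let $q_j$ be the convolution $u\,t^{j-1}v$. By \eqref{Eq:basic} and \eqref{Eq:oneside},
\[
\|q_j\|_1=\|u\|_1\|v\|_1\le Q:=64\Rc\Lc/\mu_\ast^2\quad\text{for every $j$}.
\]
The Cauchy--Schwarz inequality in the convolution sum gives, pointwise,
\[
e_j^2\le(p_{j+1}+2p_j+p_{j-1})q_j=(e_j+4p_j)q_j .
\]
It follows that $e_j\le q_j+2\sqrt{p_jq_j}$.

Let $0<\gamma\le1$, and evaluate everything at a point where $p_0>0$ and $p_0-p_1\ge\gamma p_0$. Let $m\ge1$ be the first index with $p_m-p_{m+1}<\gamma p_0/2$. As the $p_j$ are nonnegative, $m$ exists and $m\le2/\gamma$. Also $p_j\le p_0$ for $j\le m$. With $\Sigma:=\sum_{1\le j\le2/\gamma}q_j$, we obtain
\[
\frac{\gamma p_0}{2}<(p_0-p_1)-(p_m-p_{m+1})=\sum_{j=1}^me_j\le\Sigma+2\sqrt{\frac{2p_0\Sigma}{\gamma}} .
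\]
This forces $\Sigma\ge\gamma^3p_0/128$. Summing over all such points gives
\begin{equation}\label{Eq:pair}
P^s\big(\{P^s-P^{s'}\ge\gamma P^s\}\big)\le256\,Q/\gamma^4 .
\end{equation}

Suppose that $z(w)>\lambda$, so that $\lambda\mu_\ast<1$. Let $s$ and $s'$ attain the maximum and the minimum at $w$. Then $P(w)\le P^s(w)$ and $P^s(w)-P^{s'}(w)\ge\lambda\mu_\ast P^s(w)$. The first claim follows by summing \eqref{Eq:pair} with $\gamma=\lambda\mu_\ast$ over the at most $\mu_\ast^{-2}$ pairs $(s,s')$. The second follows by integrating the tail bound.
\end{proof}

\begin{corollary}\label{Cor:L1}
For all $s,s'\in S$ and $\lambda>0$,
\[
\hel^2(P^s,P^{s'})\le2\lambda\|P^s-P^{s'}\|_1+C\Rc\Lc/\lambda^2 .
\]
\end{corollary}

\begin{proof}
Pointwise, $(P^s-P^{s'})^2/(P^s+P^{s'})\le2z|P^s-P^{s'}|$. This is clear where $z>1/2$, and elsewhere it holds because $P^s+P^{s'}\ge P$. Sum separately over $\{z\le\lambda\}$ and $\{z>\lambda\}$, using $|P^s-P^{s'}|\le zP$ on the second set.
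\end{proof}

\subsection{The inequality}

\begin{theorem}\label{Thm:Stam}
For every $\eta\in(0,1/2]$,
\[
\Jc(\alpha,\beta)\le\Big(\frac14+C\eta\Big)(\Rc+\Lc)+\frac{C}{\eta^4}\,\Rc\Lc .
\]
\end{theorem}

\begin{proof}
Let $W:=g_-xg_+$. For $s\in S$ define
\[
\theta_s:=\frac{\Pr(x=s\mid g_-x)}{\mu(s)}-1,\quad
\theta'_s:=\frac{\Pr(x=s\mid xg_+)}{\mu(s)}-1,\quad
\xi_s:=\frac{\Pr(x=s\mid W)}{\mu(s)}-1 .
\]
These variables are centered, with values in $[-1,1/\mu_\ast]$. As $g_+$ is independent of $(g_-,x)$, we have $\xi_s=\E[\theta_s\mid W]$. In the same way $\xi_s=\E[\theta'_s\mid W]$. Moreover $|\xi_s|\le z(W)$.

Put $\varphi(u):=(1+u)\log(1+u)-u$. Then $\Rc=\sum_s\mu(s)\E\varphi(\theta_s)$, and the same formula with $\theta'_s$ or $\xi_s$ gives $\Lc$ or $\Jc$. We have $u^2/C\le\varphi(u)\le u^2$ on $[-1,1/\mu_\ast]$, and $|2\varphi(u)-u^2|\le\eta u^2$ for $|u|\le\eta$. In particular $\E\theta_s^2\le C\Rc$ and $\E\theta_s'^2\le C\Lc$.

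Fix $s$ and truncate:
\[
\bar\theta:=\theta_s\mathbf 1_{\{|\theta_s|\le\eta\}},\qquad\bar\theta':=\theta'_s\mathbf 1_{\{|\theta'_s|\le\eta\}},\qquad\bar\xi:=\xi_s\mathbf 1_{\{|\xi_s|\le\eta^2\}}.
\]
Then $\E|\theta_s-\bar\theta|\le C\Rc/\eta$ and $\E|\theta'_s-\bar\theta'|\le C\Lc/\eta$. Since $\bar\xi$ is a function of $W$,
\begin{align*}
2\E\bar\xi^2=\E\big[\bar\xi(\theta_s+\theta'_s)\big]
&\le\E\big[\bar\xi(\bar\theta+\bar\theta')\big]+C\eta(\Rc+\Lc)\\
&\le\E\bar\xi^2+\tfrac14\E(\bar\theta+\bar\theta')^2+C\eta(\Rc+\Lc).
\end{align*}
For $r\in S$ we have $\E[\bar\theta\mid x=r]=\E\bar\theta+\E[\bar\theta\theta_r]$. This is at most $C\Rc/\eta$ in absolute value, because $\E\theta_s=0$. The analogous bound holds for $\bar\theta'$. Given $x$, the variables $\bar\theta$ and $\bar\theta'$ are independent, so $|\E[\bar\theta\bar\theta']|\le C\Rc\Lc/\eta^2$. Therefore
\[
\E\bar\xi^2\le\frac{\E\varphi(\theta_s)+\E\varphi(\theta'_s)}{2(1-\eta)}+C\eta(\Rc+\Lc)+\frac{C\Rc\Lc}{\eta^2}.
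\]
Finally, Lemma \ref{Lem:key} with $\lambda=\eta^2$ gives $\E\varphi(\xi_s)\le\frac{1+\eta}2\E\bar\xi^2+C\Rc\Lc/\eta^4$. Averaging over $s$ with weights $\mu(s)$ completes the proof.
\end{proof}

\section{Applications to noise sensitivity}\label{Sec:app}

\subsection{General Liouville walks}

\begin{proof}[Proof of Theorem \ref{Thm:sqrt}]
Give each index its own marking probability. Then $\E H(\alpha_n)$ is affine in each of these probabilities, so
\[
\Phi_n'(\rho)=\sum_{k=0}^{n-1}\E\Jc(\alpha_k,\ \nu_{k+2}\cdots\nu_n).
\]
The two arguments of $\Jc$ are independent, and the second has the law of $\alpha_{n-1-k}$. Theorem \ref{Thm:Stam} with $\eta$ small and Lemma \ref{Lem:delta} yield
\[
\Phi_n'(\rho)\le\Big(\frac12+\e\Big)\frac{\Phi_n(\rho)}{\rho}+C_\e\frac{\Phi_n(\rho)^2}{\rho^2n}.
\]
Since $0<\Phi_n(\rho)\le H_n$, we get
\[
(\log\Phi_n)'(\rho)\le\frac{1/2+\e}{\rho}+\frac{C_\e H_n}{\rho^2n}.
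\]
Integrating from $\rho$ to $1$ and using $\Phi_n(1)=H_n$ gives the first claim. For a Liouville walk, let $n\to\infty$ and then $\e\to0$.
\end{proof}

\subsection{The two criteria}

\begin{proof}[Proof of Theorem \ref{Thm:criteria}]
Fix $\rho$, on which constants may now depend. We show that $I(w_n;\omega)=o(H_n)$. Fix $\eta\in(0,1/2)$ and $K\ge1$, and put
\[
m:=\lceil\eta n\rceil,\qquad\lambda^2:=KH_n/n .
\]
By \eqref{Eq:delta},
\begin{equation}\label{Eq:errors}
\sum_{n-m<k<n}\delta_k\le C\eta H_n,\qquad\frac1{\lambda^2}\sum_{k=0}^{n-1}\delta_k\delta_{n-1-k}\le\frac{CH_n}K .
\end{equation}

Assume (b) first. The chain rule gives
\[
I(w_n;\omega)=(1-\rho)\sum_{k=0}^{n-1}\E\Jc(\alpha_k,\mu_{n-1-k}).
\]
The $k$-th term is at most $\delta_k$. By \eqref{Eq:reverse}, convexity and Corollary \ref{Cor:L1}, it is also at most $C(\lambda\tau_{n-1-k}+\delta_k\delta_{n-1-k}/\lambda^2)$. Use the first bound for $k>n-m$ and the second for $k\le n-m$. As $\tau_j$ is nonincreasing,
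\[
I(w_n;\omega)\le C\big(\eta H_n+H_n/K+\sqrt{KnH_n}\,\tau_{m-1}\big).
\]
The last term is $o(H_n)$ by (b). Let $n\to\infty$, then $K\to\infty$ and $\eta\to0$.

Now assume (a). Let $\bar\omega_k:=\psi(\omega_k)$, with $\psi(\ast):=\ast$. Let $\bar\nu_k:=\E[\nu_k\mid\bar\omega_k]$; this is either $\mu$ or $\mu$ conditioned on a fiber of $\psi$.

\emph{Step 1: $I(w_n;\omega\mid\bar\omega)=o(H_n)$.}
By the chain rule, this quantity equals
\[
\sum_{k=0}^{n-1}I(w_n;\omega_{k+1}\mid\omega_1,\dots,\omega_k,\bar\omega).
\]
Under the conditioning in the $k$-th term, $w_n$ has law $\alpha_k\bar\nu_{k+1}\cdots\bar\nu_n$. Put $\beta:=\nu_{k+2}\cdots\nu_n$. By \eqref{Eq:reverse} and the convexity of $\hel^2$, the $k$-th term is at most
\[
C\sum_{s,s'\in S:\ \psi(s)=\psi(s')}\E\hel^2(\alpha_ks\beta,\alpha_ks'\beta).
\]

Let $\mathfrak a$ be the augmentation ideal of $\R\Gamma$. The map $g\mapsto g-\id$ is a homomorphism from $\Gamma$ to the real vector space $\mathfrak a/\mathfrak a^2$, so it factors through $\psi$. Hence, if $\psi(s)=\psi(s')$, then $s-s'$ is a finite linear combination of products $(g-\id)(g'-\id)$. For each such product,
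\[
\|\alpha_k(g-\id)(g'-\id)\beta\|_1\le\|\alpha_kg-\alpha_k\|_1\,\|g'\beta-\beta\|_1 .
\]
By \eqref{Eq:basic}, Lemma \ref{Lem:delta} and independence,
\[
\E\|\alpha_ks\beta-\alpha_ks'\beta\|_1\le C\sqrt{\delta_k\delta_{n-1-k}}\le C(\delta_k+\delta_{n-1-k}).
\]
Corollary \ref{Cor:L1} and \eqref{Eq:errors} now give $I(w_n;\omega\mid\bar\omega)\le C(\lambda H_n+H_n/K)$. The Liouville property gives $\lambda\to0$, and $K$ is arbitrary.

\emph{Step 2: $I(w_n;\bar\omega)=o(H_n)$.}
Let $\mathcal F_k:=\sigma(\bar\omega_1,\dots,\bar\omega_k)$ and $\bar\alpha_k:=\bar\nu_1\cdots\bar\nu_k$. Let $P_k:=\bar\alpha_k\mu_{n-k}$ be the conditional law of $w_n$ given $\mathcal F_k$. For each $w$, the sequence $P_k(w)$ is a martingale, and
\[
I(w_n;\bar\omega)=\sum_{k=0}^{n-1}\E D(P_{k+1}\|P_k).
\]
By convexity $\E\Rc(\bar\alpha_k)\le\delta_k$, so the $k$-th term is at most $\delta_k$. Since $P_{k+1}\le P_k/\mu_\ast$, it is also at most $C\,\E\hel^2(P_{k+1},P_k)$.

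Put $T:=T_m$; for large $n$ we have $T\le m$. Consider a block $k_0\le k<k_0+T$ with $k_0\le n-m$. Convolution contracts the $\ell^1$-norm, so
\[
\|P_{k_0+T}-P_{k_0}\|_1\le\|\bar\nu_{k_0+1}\cdots\bar\nu_{k_0+T}\,\mu_{m-T}-\mu_m\|_1 .
\]
By convexity the right side has mean at most $\e_m$. The martingale property then gives
\begin{equation}\label{Eq:TV}
\E\|P_k-P_{k_0}\|_1\le\e_m\quad\text{for $k_0\le k\le k_0+T$}.
\end{equation}

Let $E_k:=\{w:P_k(w)\le4P_{k_0}(w)\}$. Pointwise,
\[
\E\big[(\sqrt{P_{k+1}}-\sqrt{P_k})^2\mid\mathcal F_k\big]=2\sqrt{P_k}\;\E\big[\sqrt{P_k}-\sqrt{P_{k+1}}\mid\mathcal F_k\big],
\]
and the conditional expectation on the right is nonnegative. On $E_k$ we bound $\sqrt{P_k}$ by $2\sqrt{P_{k_0}}$. Extending the sum to all $w$ and telescoping in $k$, we find
\begin{align*}
\sum_{k=k_0}^{k_0+T-1}\E\sum_{w\in E_k}(\sqrt{P_{k+1}}-\sqrt{P_k})^2
&\le4\,\E\Big[1-\sum_w\sqrt{P_{k_0}P_{k_0+T}}\Big]\\
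&=2\,\E\hel^2(P_{k_0},P_{k_0+T})\le2\e_m .
\end{align*}

Outside $E_k$ we have $P_k\le2(P_k-P_{k_0})$, so $\E P_k(E_k^c)\le2\e_m$ by \eqref{Eq:TV}. Let $z_k$ be the function $z$ of Section \ref{Sec:Stam} for the pair $(\bar\alpha_k,\mu_{n-1-k})$. For this pair $P=P_k$, and $P_{k+1}$ is a convex combination of the $P^s$. Hence $(\sqrt{P_{k+1}}-\sqrt{P_k})^2\le P_kz_k^2$. Lemma \ref{Lem:key} gives
\[
\E\sum_{w\notin E_k}(\sqrt{P_{k+1}}-\sqrt{P_k})^2\le2\e_m\lambda^2+C\delta_k\delta_{n-1-k}/\lambda^2 .
\]

Cover $0\le k\le n-m$ by at most $2n/T\le2H_n/\eta$ disjoint blocks, and bound each remaining term by $\delta_k$. With \eqref{Eq:errors}, we obtain
\[
I(w_n;\bar\omega)\le C\big(\eta+\e_m/\eta+K\e_m+1/K\big)H_n .
\]
Let $n\to\infty$, then $K\to\infty$ and $\eta\to0$. Together with Step 1, this proves the theorem.
\end{proof}

\subsection{Examples}

We now prove Theorem \ref{Thm:examples}, so $\mu$ is symmetric and aperiodic. We use the following known facts.
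\begin{itemize}
\item If $\Gamma$ is virtually nilpotent, then balls of radius $r$ have size of order $r^q$ for some $q$, and $\mu_n(g)\le Cn^{-q/2}\exp(-|g|^2/(Cn))$ \cite{HSC}.
\item If $\Gamma$ has exponential growth, then $\sup_g\mu_n(g)\le C\exp(-cn^{1/3})$ \cite{HSC}. Hence $H_n\ge cn^{1/3}$.
\item A finitely generated solvable group is virtually nilpotent or has exponential growth \cite{Milnor,Wolf}.
\end{itemize}

\subsubsection{Virtually nilpotent groups}
The Gaussian bound gives $H_n\ge\frac q2\log n-C$ and $\E|w_n|\le C\sqrt n$. By Gibbs' inequality,
\[
H_n\le\frac{\E|w_n|}{\sqrt n}+\log\sum_ge^{-|g|/\sqrt n}\le\frac q2\log n+C .
\]
Since the increments of $H_n$ are nonincreasing,
\begin{equation}\label{Eq:nil}
H_{n+1}-H_n\le C/n .
\end{equation}
Thus $\tau_n=O(n^{-1/2})$ by \eqref{Eq:oneside}, while $H_n\to\infty$ and $H_n=o(n)$. Condition (b) applies.

\subsubsection{Erasing a configuration}
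In the remaining cases $\Gamma=M\rtimes\Z^d$, with $M$ abelian and $d\in\{1,2\}$, and we may assume that $\Gamma$ has exponential growth. Put
\[
G_n:=\sqrt n\quad\text{if $d=1$},\qquad G_n:=\log n\quad\text{if $d=2$}.
\]
Choose generators $a_1,\dots,a_r$ of $M$ as a $\Z[\Z^d]$-module. For a wreath product, take generators of $A$ placed at the origin. For finitely supported $f:\Z^d\to\Z^r$, put
\[
[f]:=\sum_{i,y}f_i(y)\,y\cdot a_i\in M .
\]

Choose $L$ such that $S^L$ contains all the sums $\sum_i\epsilon_ia_i$ with $\epsilon_i\in\{0,1\}$. Then $\mu_L=\vartheta u+(1-\vartheta)\mu'$, where $\vartheta\in(0,1)$, the measure $u$ is the law of this sum for independent fair $\epsilon_i$, and $\mu'$ is a probability measure. Generate $w_n$ by $\lfloor n/L\rfloor$ steps of $\mu_L$, followed by the leftover steps of $\mu$. Call a step drawn from $u$ a {\bf switch}. Let $V_y$ be the number of switches made while the projection to $\Z^d$ is at $y$.

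Condition on the times of the switches and on all the other steps. Since $M$ is abelian, the $M$-coordinate of $w_n$ is then a fixed element plus $[B]$. Here the $B_i(y)$ are independent binomial variables with parameters $(V_y,1/2)$.

\begin{lemma}\label{Lem:erase}
Suppose that $f^{(n)}$ is supported in a ball of radius $O(G_n^{4/5})$ about the origin and that $\|f^{(n)}\|_2^2=o(G_n)$. Then $\|[f^{(n)}]\mu_n-\mu_n\|_1\to0$.
\end{lemma}

\begin{proof}
If $b_V$ is the binomial law with parameters $(V,1/2)$, then
\[
\sum_j\frac{(b_V(j)-b_V(j-1))^2}{b_V(j)+b_V(j-1)}=2\sum_jb_{V+1}(j)\Big(\frac{V+1-2j}{V+1}\Big)^2=\frac2{V+1}.
\]
By \eqref{Eq:basic} and the triangle inequality, shifting $b_V$ by an integer $j$ costs at most $2j^2/(V+1)$ in $\hel^2$. Subadditivity and convexity give
\[
\hel^2([f]\mu_n,\mu_n)\le\E\min\Big\{2,\ \sum_y\frac{2|f(y)|^2}{V_y+1}\Big\}.
\]
By Lemma \ref{Lem:visits} (1), the right side for $f=f^{(n)}$ has upper limit at most $C\eta$, for every $\eta>0$.
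\end{proof}

\subsubsection{The first $n/H_n$ steps}
The map $(f,y)\mapsto([f],y)$ is a surjective homomorphism $\Z^r\wr\Z^d\to\Gamma$. Lift $\mu$ to a finitely supported symmetric measure, and write $(f_k,Y_k)$ for the lifted walk.

We need the following standard estimate (see \cite{NP}). Let $b$ be a cocycle for an orthogonal representation $\pi$, and let $\tilde w_k$ be a symmetric walk. Put $v:=\E b(\tilde w_1)$ and $\Pi:=\E\pi(\tilde w_1)$. Expanding the square gives
\begin{equation}\label{Eq:cocycle}
\E\|b(\tilde w_k)\|^2=k\,\E\|b(\tilde w_1)\|^2-2\sum_{i=1}^{k-1}\sum_{j<i}\langle\Pi^jv,v\rangle\le k\,\E\|b(\tilde w_1)\|^2 .
\end{equation}
The inequality holds because $\Pi$ is a self-adjoint contraction.

Fix an integer $K\ge1$, and put $T:=T_n$ and $U:=(K+1)T$.

\begin{lemma}\label{Lem:small}
There is a random $f'$ with $[f']=[f_U]$ such that $\|f'\|_2^2/G_n\to0$ in probability. Moreover, with probability tending to $1$, both $Y_U$ and the support of $f'$ lie in a ball of radius $O(G_n^{4/5})$ about the origin.
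\end{lemma}

\begin{proof}
The support of $f_U$ lies within bounded distance of $\{Y_0,\dots,Y_U\}$, and $\E\max_{k\le U}|Y_k|^2\le CU$. In each of the three cases below we have $U=o(G_n^{8/5})$. Hence, with probability tending to $1$, both $Y_U$ and the support of $f_U$ lie in the ball of radius $G_n^{4/5}$.

Note also that if the subgroups $\langle y\cdot a_1\rangle$, $y\in\Z^d$, form a direct sum, then conditioning gives
\begin{equation}\label{Eq:lower}
H_n\ge\E\sum_yH\big(B_1(y)a_1\big),
\end{equation}
where the entropies on the right are conditional on $V_y$.

\emph{Case 1: $M$ has a nonzero free submodule.} This includes $A\wr\Z^2$ with $A$ infinite. We may take $a_1$ to generate such a submodule. The entropy of $b_V$ tends to infinity with $V$, so \eqref{Eq:lower} and Lemma \ref{Lem:visits} (2) give $H_nG_n/n\to\infty$. Thus $U=o(G_n)$. By \eqref{Eq:cocycle} for the cocycle $(f,y)\mapsto f$, we have $\E\|f_U\|_2^2\le CU$. Take $f':=f_U$.

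\emph{Case 2: $\Gamma=A\wr\Z^2$ with $A\ne0$ finite.} Take $a_1\neq0$. Now \eqref{Eq:lower} and Lemma \ref{Lem:visits} (2) give $H_n\ge cn/G_n$, so $U=O(G_n)$. Let $f'$ be $f_U$ with its entries reduced modulo $|A|$. Then $\|f'\|_2^2\le C|\{Y_0,\dots,Y_U\}|$. This has mean $o(G_n)$, because the expected range of a recurrent walk is sublinear.

\emph{Case 3: $d=1$ and $M$ is a torsion module.} There is a polynomial $F\in\Z[t]$ with $F(0)\neq0$ and $FM=0$. Since $H_n\ge cn^{1/3}$, we have $U=O(n^{2/3})$. Identify finitely supported functions on $\Z$ with Laurent polynomials in $t$, and put $N:=\lceil n^{2/5}\rceil$. For each complex root $\zeta$ of $F$, let
\[
\chi_\zeta:=\frac1N\sum_{j=1}^N(t/\zeta)^{\pm j},
\]
with sign $+$ if $|\zeta|\ge1$ and sign $-$ otherwise. Then $\chi_\zeta(\zeta)=1$, and the coefficients satisfy $\|\chi_\zeta\|_1\le1$ and $\|\chi_\zeta\|_2\le N^{-1/2}$.

Define $\chi$ by $1-\chi=\prod_\zeta(1-\chi_\zeta)$, with roots repeated according to multiplicity. Then $\chi$ is real, $F$ divides $1-\chi$ in $\R[t^{\pm1}]$, and $\|\chi\|_2\le2^{\deg F}N^{-1/2}$. Write $(1-\chi)f_U=Fg$, let $g'$ be $g$ with its coefficients rounded to nearest integers, and put
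\[
f':=f_U-Fg'=\chi f_U+F(g-g').
\]
Then $f'$ is integer valued and $[f']=[f_U]$. When $f_U$ is supported in $[-N,N]$, both $g$ and $f'$ are supported in $[-CN,CN]$, and $\|F(g-g')\|_2^2\le CN$. By \eqref{Eq:cocycle} for the cocycle $(f,y)\mapsto\chi f$, we have $\E\|\chi f_U\|_2^2\le CU/N$. Both $N$ and $U/N$ are $o(\sqrt n)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:examples} in cases {\rm (2)} and {\rm (3)}]
Put $\sigma(y):=(0,y)\in\Gamma$. Then $\sigma(Y_U)^{-1}w_U=[f'']$, where $f''$ is the translate of $f'$ by $-Y_U$. Since $U=o(n)$, Lemmas \ref{Lem:erase} and \ref{Lem:small} show that
\begin{equation}\label{Eq:forget}
\E\|w_U\mu_{n-U}-\sigma(Y_U)\mu_{n-U}\|_1\to0 .
\end{equation}
Average the two measures in \eqref{Eq:forget} once conditionally on $w_T$ and once unconditionally. This yields
\[
\E\|w_T\mu_{n-T}-\mu_n\|_1\le\E\|\Law(Y_U\mid Y_T)-\Law(Y_U)\|_1+o(1).
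\]
By \eqref{Eq:basic} and by \eqref{Eq:nil} for $\Z^d$, the first term on the right is at most
\[
2\sqrt{I(Y_T;Y_U)}=2\sqrt{H(Y_U)-H(Y_{KT})}\le C/\sqrt K .
\]
As $K$ is arbitrary, $\E\|w_T\mu_{n-T}-\mu_n\|_1\to0$.

By convexity, $\e_n\to0$. Also $\|s\mu_{n-1}-\mu_n\|_1\to0$ for each $s\in S$, so every bounded harmonic function is constant. Theorem \ref{Thm:criteria} (a) applies.
\end{proof}

\appendix
\section{Visits of a recurrent walk}\label{Sec:appendix}

We keep the notation introduced before Lemma \ref{Lem:erase}. The projection to $\Z^d$ of the $\mu_L$-walk is symmetric, irreducible, aperiodic and of finite range. Its first return time $\ell$ to the origin therefore satisfies $c/G_j\le\Pr(\ell>j)\le C/G_j$ for $j\ge2$ \cite[Section 4.2]{LL}.

\begin{lemma}\label{Lem:visits}
\begin{enumerate}
\item For all $\eta,C_0>0$,
\[
\limsup_{n\to\infty}\Pr\big(V_y<\vartheta\eta G_n/2\text{ for some }|y|\le C_0G_n^{4/5}\big)\le C\eta .
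\]
\item There is $c>0$ such that for each $v\ge1$ and all large $n$, we have $\E|\{y:V_y\ge v\}|\ge cn/G_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $n_1:=\lfloor n/L\rfloor$ and $N:=\lceil\eta G_n\rceil$. By Markov's inequality, the first $N$ excursions from the origin last longer than $n_1$ with probability at most $N\,\E\min\{\ell,n_1\}/n_1\le CN/G_n$.

Let $Z$ be the number of switches at $y$ during one excursion. For $y\neq0$, let $p$ be the probability that the excursion hits $y$. By symmetry, $p$ is also the probability of hitting the origin from $y$ before returning to $y$. Effective resistance is at most a constant times distance, so $p\ge c/|y|$. The number of visits to $y$ has mean $1$ and second moment at most $2/p$. Hence $\E Z=\vartheta$ and $\E Z^2\le C(1+|y|)$, and both statements also hold for $y=0$.

Using $e^{-x}\le1-x+x^2/2$ for $x\ge0$ in Chernoff's bound, a sum of $N$ independent copies of $Z$ is below $N\vartheta/2$ with probability at most $\exp(-N\vartheta^2/(8\E Z^2))$. For $|y|\le C_0G_n^{4/5}$ this is at most $\exp(-c'G_n^{1/5})$, where $c'>0$ depends on $\eta$ and $C_0$. A union bound over $y$ proves (1).

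(2) The expected number of sites visited in the first $\lfloor n_1/2\rfloor$ steps is $\sum_{j\le n_1/2}\Pr(\ell>j)\ge cn/G_n$. Apply the strong Markov property at the first visit to each of these sites. By recurrence, the site receives at least $v$ switches in the following $\lfloor n_1/2\rfloor$ steps with probability tending to $1$.
\end{proof}

\begin{thebibliography}{BDKY15}

\bibitem[BB23]{BB}
I.~Benjamini and J.~Brieussel.
Noise sensitivity of random walks on groups.
\emph{ALEA Lat. Am. J. Probab. Math. Stat.}, 20(2):1139--1164, 2023.

\bibitem[BDKY15]{BDKY}
I.~Benjamini, H.~Duminil-Copin, G.~Kozma, and A.~Yadin.
Disorder, entropy and harmonic functions.
\emph{Ann. Probab.}, 43(5):2332--2373, 2015.

\bibitem[Bla65]{Blachman}
N.~M. Blachman.
The convolution inequality for entropy powers.
\emph{IEEE Trans. Inform. Theory}, 11:267--271, 1965.

\bibitem[BT25]{BT}
J.~Brieussel and R.~Tanaka.
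Noise sensitivity on virtually abelian groups.
arXiv:2512.08151, 2025.

\bibitem[Der80]{Der}
Y.~Derriennic.
Quelques applications du th\'eor\`eme ergodique sous-additif.
\emph{Ast\'erisque}, 74:183--201, 1980.

\bibitem[EK10]{EK}
A.~Erschler and A.~Karlsson.
Homomorphisms to $\R$ constructed from random walks.
\emph{Ann. Inst. Fourier}, 60(6):2095--2113, 2010.

\bibitem[Gla63]{Glaeser}
G.~Glaeser.
Racine carr\'ee d'une fonction diff\'erentiable.
\emph{Ann. Inst. Fourier}, 13(2):203--210, 1963.

\bibitem[Gou26]{Gournay}
A.~Gournay.
Entropy, isoperimetry and the total variation profile of random walks.
arXiv:2610.16834, 2026.

\bibitem[HSC93]{HSC}
W.~Hebisch and L.~Saloff-Coste.
Gaussian estimates for Markov chains and random walks on groups.
\emph{Ann. Probab.}, 21(2):673--709, 1993.

\bibitem[Kal18]{Kalai}
G.~Kalai.
Three puzzles on mathematics, computation, and games.
In \emph{Proceedings of the ICM 2018, Vol.~I}, pages 551--606, 2018.

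\bibitem[KV83]{KV}
V.~A. Kaimanovich and A.~M. Vershik.
Random walks on discrete groups: boundary and entropy.
\emph{Ann. Probab.}, 11(3):457--490, 1983.

\bibitem[LL10]{LL}
G.~F. Lawler and V.~Limic.
\emph{Random Walk: A Modern Introduction}.
Cambridge University Press, 2010.

\bibitem[LV95]{LV}
P.-L. Lions and C.~Villani.
R\'egularit\'e optimale de racines carr\'ees.
\emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 321:1537--1541, 1995.

\bibitem[Mil68]{Milnor}
J.~Milnor.
Growth of finitely generated solvable groups.
\emph{J. Differential Geom.}, 2:447--449, 1968.

\bibitem[NP08]{NP}
A.~Naor and Y.~Peres.
Embeddings of discrete groups and the speed of random walks.
\emph{Int. Math. Res. Not.}, Art. ID rnn076, 2008.

\bibitem[Oza18]{Ozawa}
N.~Ozawa.
A functional analysis proof of Gromov's polynomial growth theorem.
\emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 51(3):549--556, 2018.

\bibitem[Sta59]{Stam}
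A.~J. Stam.
Some inequalities satisfied by the quantities of information of Fisher and Shannon.
\emph{Information and Control}, 2:101--112, 1959.

\bibitem[Tan24]{Tanaka}
R.~Tanaka.
Noise sensitivity on affine Weyl groups.
arXiv:2403.01658, 2024.

\bibitem[Wol68]{Wolf}
J.~A. Wolf.
Growth of finitely generated solvable groups and curvature of Riemannian manifolds.
\emph{J. Differential Geom.}, 2:421--446, 1968.

\end{thebibliography}

\end{document}
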